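# Localization and Universality with Several Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Once its exponential decay is divided out, the ground state of a quasiperiodic chain with $d$ frequencies is, up to a controlled factor, an explicit product determined by one quadratic form. We prove this at large coupling for every sufficiently smooth potential with a single nondegenerate minimum. For the $d$-frequency Harper equation we prove it at every coupling at which the ground state is exponentially localized. Two ground states have the same fluctuations exactly when their forms are proportional. One frequency therefore gives a single universality class, that of Ketoja and Satija. Two frequencies give a family of elliptic classes, and the class can change with the coupling. At a complex cubic frequency, the strong coupling fixed point is in general replaced by an invariant circle.

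---

The tight binding equation

$$-\psi_{n+1}-\psi_{n-1}+\lambda v(x+n\sigma)\psi_n=E\psi_n,\qquad x,\sigma\in\mathbb T^d=\mathbb R^d/\mathbb Z^d, \tag{1}$$

is Harper's equation when $d=1$ and $v=4\sin^2\pi x$. For that case, with $\sigma$ the inverse golden mean, Ketoja and Satija [1] found numerically that the band-edge state fluctuates about its exponential decay with a scaling ratio $0.1726$ for all $\lambda>1$. They attributed this to a strong coupling fixed point. Mestel, Osbaldestin and Winn constructed that fixed point, and later work described the strange set of the generalized model, in each case for the limiting recursion [2]. At finite coupling, Jitomirskaya and Liu [3] determined the Harper eigenfunctions up to factors $e^{o(n)}$, which is the size of the fluctuations in question. Koch [4] proved universal scaling of transfer matrices at large coupling for analytic families near Harper's, at the golden mean and at rotation numbers that exclude the band edges. The spectral edge at large coupling has also been studied for one smooth frequency [5] and for several analytic ones [6].

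Here we determine the fluctuations of the ground state for any number of frequencies and without analyticity, and we classify them completely. The classification shows that a single coupling-independent fixed point is a peculiarity of $d=1$.

Write $\|y\|$ for the distance to the nearest integer point and $\langle f\rangle$ for the mean over $\mathbb T^d$. We assume

$$\|m\cdot\sigma\|\ge c|m|^{-\tau}\quad(0\ne m\in\mathbb Z^d),\qquad d\le\tau<d+1. \tag{2}$$

This holds for almost every $\sigma$, and whenever $1,\sigma_1,\dots,\sigma_d$ is a basis of a real number field. The potential is of class $C^r$ with $r=d+2$. It vanishes at $0$, is positive elsewhere, and has a positive definite Hessian at $0$. We treat two cases.

**(A)** $\lambda\ge\lambda_0(v,\sigma)$.

**(B)** $v(x)=\sum_m a_m|1-e^{2\pi i m\cdot x}|^2$ with all $a_m\ge0$, and $\lambda>0$ is any coupling at which the bottom of the spectrum has an exponentially decaying eigenvector for some $x$.

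Case (B) includes the Harper potentials $\sum_i4a_i\sin^2\pi x_i$. As in [1], the state is normalized by $\psi_0=1$ and written

$$\psi_n=e^{-\gamma|n|}\eta_n, \tag{3}$$

where $\gamma$ is the Lyapunov exponent.

For a positive definite quadratic form $Q$, let $G_Q$ be any function of mean zero on $\mathbb T^d$ that is smooth away from $0$ and differs from $\ln Q$ by a smooth function near $0$. Proportional forms admit the same $G_Q$. Put

$$\Omega_a=\{y:\ \|y+k\sigma\|\ge ae^{-\sqrt k}\ \text{ for all }k\ge1\}.$$

The complement of $\Omega_a$ has measure $O(a^d)$. A *return sequence* is a sequence $n\to\infty$ with $\|n\sigma\|\le n^{-c}$ for some fixed $c>0$.

**(I)** *In cases* (A) *and* (B) *there are a phase $\theta$ and a positive definite form $Q$ with the following properties. At the bottom of the spectrum, Eq.* (1) *has a nonzero bounded solution only for $x\in\theta+\mathbb Z\sigma$. At $x=\theta$ this solution is positive and decays exponentially, $\gamma>0$, and*

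$$\ln\eta_n=-\sum_{k=1}^nG_Q(k\sigma)+U(n\sigma),\qquad n\ge0. \tag{4}$$

*The function $U$ is continuous on each $\Omega_a$, and $-C\le U(n\sigma)\le C\ln(n+2)$. Along every return sequence, $U(n\sigma)\to0$.*

The sites $n\le0$ are covered by replacing $\sigma$ with $-\sigma$. The upper band edge is covered by changing the signs of $v$ and of every second $\psi_n$, provided the new potential, shifted to have its minimum $0$ at $0$, meets the hypotheses.

The proof fills in the bottom of the potential well and then removes the filling continuously. Divide Eq. (1) by $\lambda$ and put $\epsilon=1/\lambda$. Let $E_0\in[-2\epsilon,0]$ be the bottom of the resulting spectrum, which does not depend on $x$. With $V=v-E_0$, the operator

$$(L_xu)_n=-\epsilon(u_{n+1}+u_{n-1})+V(x+n\sigma)u_n$$

is nonnegative and not invertible.

Call a smooth function $0\le b\le1$ a *filling* if $L_x+b(x+n\sigma)$ is positive definite uniformly in $x$. Let $g(x;m,n)$ be its inverse, and let $g^\pm$ be the inverses of its restrictions to $\pm n\ge1$. The Neumann series about a large constant shows that $g$ has positive entries, that they decrease as $b$ increases, and that they dominate those of $g^\pm$. Eliminating every site except $0$ gives the effective potential

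$$e(x)=\frac1{g(x;0,0)}-b(x)=V(x)-\epsilon^2g^+(x;1,1)-\epsilon^2g^-(x;-1,-1). \tag{5}$$

It is nonnegative, because $1/g(x;0,0)$ is the minimum of $(u,(L_x+b)u)$ over $u_0=1$.

We use the submultiplicative norm $\|g\|_\kappa=\sup_{x,m}\sum_n|g(x;m,n)|e^{\kappa|m-n|}$. By (2), two visits of an orbit to a ball of radius $\delta$ are at least $N_\delta=c\delta^{-1/\tau}$ steps apart. A quantity is *negligible* at scale $\delta$ if it is $O(\exp(-\delta^{-1/(2\tau)}))$. Three estimates are needed.

**(a)** *Let $b,b'$ be fillings supported in a ball $B$ of radius $\delta$. Suppose their $C^r$ norms, $\|g\|_\kappa$ and $\|g'\|_\kappa$ are bounded by fixed powers of $1/\delta$. Then $\|e'-e\|_{C^r(B)}$ is negligible.*

The resolvent identity, divided by $g(0,0)g'(0,0)$, gives

$$e'(x)-e(x)=\sum_{k\ne0}(b'-b)(x+k\sigma)\,\frac{g(0,k)\,g'(k,0)}{g(0,0)\,g'(0,0)}.$$

For $x\in B$ only $|k|\ge N_\delta$ contributes. Derivatives of $g$ are sums of products of $g$ with derivatives of $V+b$, so they too are polynomially bounded in $\|\cdot\|_\kappa$. Also $1/g(0,0)\le V+b\le C$. The sum and its derivatives are thus at most $C\delta^{-C}e^{-2\kappa N_\delta}$.

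**(b)** *Let $b$ be a filling supported in $B$, with $\|g\|_\kappa\le A$ and $A\ge1$. Let $0\le b'\le b$ be smooth, with $e+b'\ge\nu$ on $B$ for some $\nu\in(0,1]$. If $0<\kappa'<\kappa$ and $A\nu^{-1}e^{-(\kappa-\kappa')N_\delta}$ is small enough, then $b'$ is a filling and $\|g'\|_{\kappa'}\le CA^2/\nu$.*

Put $X=b-b'$. The diagonal matrix $T=X/(1-Xg(n,n))$ has entries $X(e+b)/(e+b')\le C/\nu$ and is supported on the visits to $B$. Let $g^{\rm off}$ be the off-diagonal part of $g$ restricted to these visits. Then $\|g^{\rm off}\|_{\kappa'}\le Ae^{-(\kappa-\kappa')N_\delta}$. Hence the resummed Born series

$$g'=g+g\sum_{i\ge0}T(g^{\rm off}T)^i\,g$$

converges, inverts $L_x+b'$, and obeys the stated bound. Since $L_x+b'\ge0$, the function $b'$ is a filling.

**(c)** *Let $f$ be supported in a ball of radius $s\le1$, with $|D^kf|\le s^{-k}$ for $k\le r$. Then $f-\langle f\rangle=h(\cdot+\sigma)-h$, where $h$ is continuous and $|h|\le Cs^{d-\tau}\ln(2/s)$.*

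This is the standard small divisor argument [7]. We have $|\hat f(m)|\le Cs^d(1+s|m|)^{-r}$. The points $m\cdot\sigma$ with $|m|\le M$ are $cM^{-\tau}$-separated modulo one, so

$$\sum_{0<|m|\le M}\|m\cdot\sigma\|^{-1}\le CM^\tau\ln 2M,\qquad \sum_{0<|m|\le M}\|m\cdot\sigma\|^{-2}\le CM^{2\tau}.$$

Summing the first bound over dyadic $M$ and using $r>\tau$ proves (c). In particular, every $C^r$ function of mean zero has the form $h(\cdot+\sigma)-h$, so the choice of $G_Q$ affects only $U$.

Fix a smooth nonincreasing $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $b_s(x)=s^2\chi(\|x-\theta\|/s)$. We shall show below that in both cases there are $\theta$ and $\kappa,p,s_0>0$ such that $b_s$ is a filling and

$$\|g_s\|_\kappa\le Cs^{-p},\qquad 0<s\le s_0. \tag{6}$$

Assume this for now. By (a) on dyadic scales, $e_s$ is bounded in $C^r$ on the ball of radius $s$ about $\theta$. Its derivatives at $\theta$ converge as $s\to0$, with negligible error. Hence there is a polynomial $Q$ of degree at most two with

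$$|D^k[e_s(\theta+y)-Q(y)]|\le Cs^{3-k},\qquad |y|\le s,\quad k\le r. \tag{7}$$

If $Q(0)>0$, then (b) with $b=b_s$, $b'=0$ and $s$ small makes $L_x$ invertible, which is false. Since $e_s\ge0$, we get $Q(0)=0$ and $Q(y)\ge-C|y|^3$. So $Q$ is a quadratic form. We shall also show below that it is positive definite. After decreasing $s_0$, both $Q+b_s$ and $e_s+b_s$ are then at least $cs^2$ on the ball of radius $s$.

To construct the state, put $u_s(n)=g_s(\theta;n,0)/g_s(\theta;0,0)$. For $n\ge1$ this equals $\epsilon g_s^+(\theta;n,1)$, so it increases as $s$ decreases. For $s/2\le s'\le s$,

$$u_{s'}-u_s=g^+_{s'}(b_s-b_{s'})u_s .$$

Only sites $k\ge N_s$ contribute, so the difference is $e^{-\kappa n/2}$ times a negligible quantity. The same holds on the left. Thus $\psi=\lim u_s$ is positive and decays exponentially. It satisfies $L_\theta\psi=0$, because $(L_\theta+b_s)u_s$ is supported at $0$ and equals $e_s(\theta)+s^2\to0$ there.

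Next let $u$ be a bounded solution at a phase $x$, translated so that $u_0\ne0$. Then $u=g_sb_su$. By (6), the sites $|k|>\ln^2s$ contribute $o(1)$ to $u_0$. So for every small $s$ there is a $k_s$ with $|k_s|\le\ln^2s$ and $\|x+k_s\sigma-\theta\|\le s$. Distinct visits are $N_s$ apart, so $k_s$ is eventually constant, and $x\in\theta+\mathbb Z\sigma$. At $x=\theta$ the Wronskian of $u$ and $\psi$ vanishes, so they are proportional.

Equation (4) comes from an exact identity. Let $\rho_s(x)=\epsilon g_s^+(x;1,1)$ and $\dot b_s=\partial_sb_s\ge0$, and abbreviate $g_s(x)=g_s(x;0,0)$. Define

$$z_s(x)=\sum_{k\ge1}\dot b_s(x+k\sigma)\,\frac{g_s(x;0,k)^2}{g_s(x)},\qquad Y=z_s/g_s .$$

Differentiating $g_s^+$ gives $\partial_s\rho_s=-Y/\epsilon$. Since $g_s(x;0,k)/g_s(x)=\prod_{i=0}^{k-1}\rho_s(x+i\sigma)$, we have

$$Y(x)=\rho_s(x)^2\,[\dot b_s(x+\sigma)+Y(x+\sigma)].$$

Block inversion gives $g_s(x+\sigma)=\rho_s(x)/\epsilon+\rho_s(x)^2g_s(x)$. These three relations combine to

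$$\partial_s\ln\rho_s(x)=-(\dot b_sg_s)(x+\sigma)+z_s(x)-z_s(x+\sigma). \tag{8}$$

Summing (8) along the orbit of $\theta$ and integrating over $s$ yields

$$\ln\psi_n=\sum_{k=0}^{n-1}\ln\rho_{s_0}(\theta+k\sigma)+\sum_{k=1}^n\Phi(\theta+k\sigma)+Z(\theta+n\sigma)-Z(\theta), \tag{9}$$

where

$$\Phi=\int_0^{s_0}\frac{\dot b_s\,ds}{e_s+b_s},\qquad Z=\int_0^{s_0}z_s\,ds\ \ge0 .$$

The finiteness of $Z$ on the orbit is checked below.

Replacing $e_s$ by $Q$ makes the integral for $\Phi$ elementary:

$$\Phi(\theta+y)=\ln\Big(1+\frac{b_{s_0}}{Q}\Big)+\int_0^{s_0}J_s\,ds,\qquad J_s=\frac{\dot b_s\,(Q-e_s)}{(e_s+b_s)(Q+b_s)} .$$

The first term is $-G_Q$ plus a smooth function. The function $J_s$ is supported in $|y|\le s$, and (7) gives $|D^kJ_s|\le Cs^{-k}$. The bound in (c) is integrable in $s$ because $\tau<d+1$. So the two sums in (9) add up to

$$-\gamma n-\sum_{k=1}^nG_Q(k\sigma)+h(n\sigma)-h(0),$$

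with $h$ continuous and $-\gamma=\langle\ln\rho_{s_0}\rangle+\langle\Phi\rangle$.

This $\gamma$ is the Lyapunov exponent. Averaging (8) over $x$ gives $-\gamma=\lim_{s\to0}\langle\ln\rho_s\rangle$, which is at most $-\kappa$ by (6). The functions $\rho_s$ increase to a limit $\rho_0$, with $\rho_{s_0}\le\rho_0\le V/\epsilon$ by (5). Products of $\rho_0$ along an orbit solve Eq. (1), and for almost every $x$ they decay at rate $\gamma$. The theorem of Oseledets then identifies $\gamma$.

We have obtained (4) with $U(y)=h(y)-h(0)+Z(\theta+y)-Z(\theta)$. Let $k_1\ge1$ be the first time at which the orbit of $x$ visits the ball of radius $s$ about $\theta$. By (6),

$$z_s(x)\le Cs^{-2p}e^{-2\kappa k_1}.$$

For $x\in\theta+\Omega_a$ and $s<a$ we have $k_1\ge\ln^2(a/s)$. Dominated convergence shows that $Z$ is finite and continuous on $\theta+\Omega_a$.

Now take $x=\theta+n\sigma$. For $s\le c(n+2)^{-\tau}$ we have $k_1\ge N_s/2$, so $z_s(x)$ is negligible. For any $s$, the first visit contributes at most $\dot b_s\,g_s(x;k_1,k_1)\le C/s$ by the Cauchy–Schwarz inequality, and the later visits are negligible. Hence $Z(\theta+n\sigma)\le C\ln(n+2)$.

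Finally, $0$ and the points $n\sigma$ of a return sequence lie in a single $\Omega_a$. If $\|k\sigma\|\ge2\|n\sigma\|$, then $\|(n+k)\sigma\|\ge ck^{-\tau}$. Otherwise $n\le Ck^C$, and (2) gives $\|(n+k)\sigma\|\ge ck^{-C'}$. Therefore $U(n\sigma)\to U(0)=0$.

It remains to prove (6) and $Q>0$. In case (A) we locate $\theta$ by an induction on scales, in the spirit of [5,6,8]. The constants in this step are independent of $\lambda$. Choose $\mu\in(0,1]$ with $D^2v(0)\ge3\mu$. Put $\theta_0=0$, $\delta_{j+1}=\delta_j^5$ and $\kappa_j=1+2^{-j}$. Let $B_j$ be the closed ball of radius $\delta_j$ about $\theta_j$, and let $b_j=\delta_j^2\chi(\|x-\theta_j\|/\delta_j)$.

We have $V+b_0\ge c\delta_0^2$, and $\|1/(V+b_0)\|_{C^r}\le\delta_0^{-p_0}$ for some $p_0\ge2$ depending only on $d$. Take $\delta_0=\epsilon^{1/(10p_0)}$. For small $\epsilon$, the Neumann series in the hopping gives $\|g_0\|_{\kappa_0}\le\delta_0^{-4}$. By (5), it also gives

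$$e_0=V-\epsilon^2v_2+O(\epsilon^3)\ \text{ in }C^r(B_0),\qquad v_2(x)=\frac1{v(x+\sigma)}+\frac1{v(x-\sigma)}. \tag{10}$$

Suppose that $\|g_i\|_{\kappa_i}\le\delta_i^{-4}$ for $i\le j$. Suppose also that, for $i<j$, the point $\theta_{i+1}$ is a critical point of $e_i$ within $\delta_i/4$ of $\theta_i$. By (a), each $e_{i+1}-e_i$ is negligible in $C^r(B_i)$. With (10), this gives $D^2e_j\ge2\mu$ on $B_j$. The gradient $\nabla e_j(\theta_j)$ is $O(\epsilon)$ if $j=0$, and negligible at scale $\delta_{j-1}$ otherwise.

Consequently $e_j$ attains its minimum over $B_j$ at a point $\theta_{j+1}$ with

$$|\theta_{j+1}-\theta_j|\le|\nabla e_j(\theta_j)|/\mu\le\delta_j/4 .$$

Since $e_j\ge0$, convexity gives $e_j(x)\ge\mu|x-\theta_{j+1}|^2$. Hence $e_j+b_{j+1}\ge\mu\delta_{j+1}^2/4$ on $B_j$, and clearly $b_{j+1}\le b_j$. The smallness condition of (b) holds for all $j$ when $\delta_0$ is small, because $2^j\le\ln(1/\delta_j)$. It yields

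$$\|g_{j+1}\|_{\kappa_{j+1}}\le C\delta_j^{-18}\le\delta_{j+1}^{-4},$$

which closes the induction.

Let $\theta=\lim\theta_j$. For $4\delta_{j+1}\le s\le4\delta_j$ we have $b_s\ge b_{j+1}$, so $\|g_s\|_1\le\delta_j^{-20}\le Cs^{-20}$. This is (6). Comparing $b_j$ with $b_s$ at $s=2\delta_j$ by (a) gives $D^2Q=\lim D^2e_j(\theta)\ge2\mu$. If $v$ is even, then $\nabla e_0(0)=O(\epsilon^3)$. In that case $\theta=O(\epsilon^3)$ and

$$D^2Q=D^2v(0)-\epsilon^2D^2v_2(0)+O(\epsilon^3). \tag{11}$$

In case (B), positivity in the Aubry–André dual picture [9] replaces the small parameter. We use the classical diamagnetic inequality and ground-state substitution. With $\hat u(\xi)=\sum u_ne^{2\pi in\xi}$,

$$(u,L_xu)=\int(-2\epsilon\cos2\pi\xi-E_0)|\hat u|^2+\sum_ma_m\int\big|\hat u(\xi)-e^{2\pi im\cdot x}\hat u(\xi+m\cdot\sigma)\big|^2 . \tag{12}$$

Let $u$ be the assumed eigenvector, so that $\hat u$ is analytic. Replacing $\hat u$ by $\varphi=|\hat u|$ and $x$ by $0$ cannot increase (12). So $\varphi$ is a ground state at phase $0$, and equality holds for each $m$ with $a_m>0$.

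Equality says that $\hat u/\varphi$ is invariant under $f\mapsto e^{2\pi im\cdot x}f(\cdot+m\cdot\sigma)$ for these $m$. Its $n$th Fourier coefficient therefore vanishes unless $v(x+n\sigma)=0$, which happens for at most one $n$. Thus $\varphi$ is analytic. By the eigenvalue equation, a zero of $\varphi$ would propagate along a dense orbit, so $\varphi>0$.

Take $\theta=0$, and let $P$ be multiplication by $\varphi$ in the dual picture. On the lattice, $P$ is an invertible convolution with an exponentially decaying kernel $P_n$, and $P_0>0$. Substituting $\hat u=\varphi\hat f$ in (12) and using the equation for $\varphi$ gives

$$PL_xP=\sum_ma_m\,d_m^*C_md_m . \tag{13}$$

Here $d_m$ is the diagonal matrix with entries $1-e^{2\pi im\cdot(x+n\sigma)}$, and $C_m$ is multiplication by $\varphi(\xi)\varphi(\xi+m\cdot\sigma)$. Uniformly in $m$, we have $C_m\ge c$, and the kernel of $C_m$ decays exponentially. Since $\sum a_m|d_m|^2=v$, it follows that $PL_xP\ge cv$.

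Put $W=v+b_s\ge cs^2$ and

$$K=W^{-1/2}P(L_x+b_s)PW^{-1/2}.$$

By (13), the Cauchy–Schwarz inequality and $b_s\le s^2$, we have $|K(n,n')|\le Ce^{-c|n-n'|}$ uniformly in $s$ and $x$. For a lower bound on $K$, let $I$ be the set of $k$ with $\|x+k\sigma\|\le s/2$. For $k\in I$,

$$P_0^2|f_k|^2\le2|(Pf)_k|^2+C\sum_{n\ne k}|P_{k-n}|\,|f_n|^2 .$$

Multiply by $s^2$ and sum over $I$. The terms with $n\in I$ carry a negligible factor and are absorbed on the left for small $s$. For $n\notin I$ we have $s^2\le Cv(x+n\sigma)$. Together with $PL_xP\ge cv$, this gives $(f,Wf)\le C(f,P(L_x+b_s)Pf)$, that is, $K\ge c$.

Conjugation by $e^{\pm\kappa n}$ changes $K$ by $O(\kappa)$. Hence $K^{-1}$ decays exponentially at a rate independent of $s$, by the argument of Combes and Thomas [10]. For small $\kappa$, then,

$$g_s=PW^{-1/2}K^{-1}W^{-1/2}P\quad\text{satisfies}\quad\|g_s\|_\kappa\le Cs^{-2}.$$

This is (6). On $|y|=s$ it gives $e_s=1/g_s\ge cs^2$, so $Q>0$ by (7). The proof of (I) is complete.

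We now identify the universality classes. For $d=1$ all forms are proportional, and we may take $G_Q=\ln(4\sin^2\pi y)$. Along return sequences, $\eta_n$ is therefore asymptotic to the inverse square of Sudler's product $\prod_{k=1}^n|2\sin\pi k\sigma|$. Verschueren and Mestel [11] proved that at the golden mean this product converges along the Fibonacci numbers, to a constant $2.407\ldots$. The inverse square is the ratio $0.1726$ of [1]. It thus governs every $C^3$ potential in case (A).

For $d=2$, write $Q\propto|z|^2$ with $z=y_1+\omega y_2$ and $\operatorname{Im}\omega>0$. We may take the classical Green function of the elliptic curve of modulus $\omega$,

$$G_Q=2\ln\Big|2e^{\pi i\omega/6}\sin\pi z\prod_{k\ge1}\big(1-e^{2\pi i(k\omega+z)}\big)\big(1-e^{2\pi i(k\omega-z)}\big)\Big|-2\pi y_2^2\operatorname{Im}\omega . \tag{14}$$

The sine product thus becomes a product of theta functions. Different moduli give different fluctuations.

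**(II)** *Let $\eta$ and $\eta'$ belong to two ground states as in* (I)*, with the same $\sigma$ and with forms $Q$ and $Q'$. Then $\eta_n/\eta'_n\to1$ along every return sequence if and only if $Q'$ is proportional to $Q$.*

Sufficiency follows from (4). For necessity, put $f=G_Q-G_{Q'}$ and $S_n=\sum_{k=1}^nf(k\sigma)$. By hypothesis, $S_n\to0$ along every return sequence. Let $n$ run through one such sequence, which exists by Dirichlet's theorem. Fix a unit vector $u$ and put $\delta=n^{-\tau-2}$.

Apply (c) to a nonnegative bump of radius $s=\delta/n$. Its sum over $N$ consecutive orbit points is at least $cNs^d-Cs^{d-\tau}\ln(2/s)$, which is positive for $N$ polynomial in $n$. So there is a $q$ with $2n\le q\le n^C$ such that $q\sigma$ lies within $\delta/n$ of $\delta u$. Both $q$ and $q-n$ form return sequences. Since $|\nabla f(y)|\le C/\|y\|$ and $\|k\sigma\|\ge cn^{-\tau}$ for $1\le k<n$,

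$$o(1)=S_q-S_{q-n}=f(q\sigma)+\sum_{k=1}^{n-1}f(-k\sigma)+O(1/n).$$

The sum does not depend on $u$, while $f(q\sigma)$ tends to $\ln[Q(u)/Q'(u)]$ plus a constant. Hence $Q/Q'$ is constant, which proves (II).

For the two-frequency Harper potential $v=4\sin^2\pi x_1+4\sin^2\pi x_2$, Eq. (11) gives $\omega\to i$ and

$$\operatorname{Re}\omega=-\frac{8\sin2\pi\sigma_1\,\sin2\pi\sigma_2}{\lambda^2\,v(\sigma)^3}+O(\lambda^{-3}). \tag{15}$$

The leading term does not vanish. So the class differs from the strong coupling class at every large $\lambda$, and the classes at $\lambda$ and $2\lambda$ differ from each other.

We turn to self-similarity. Let $1,\sigma_1,\sigma_2$ be a basis of a real cubic field whose other two embeddings are complex, so that $\tau=2$. Dirichlet's unit theorem provides a unit $\beta>1$ and a matrix $M\in GL(3,\mathbb Z)$ with $M(1,\sigma)^T=\beta(1,\sigma)^T$. For $\ell=(n,p)\in\mathbb Z\times\mathbb Z^2$, put $y(\ell)=n\sigma-p$. There is a linear functional $t(\ell)=n+c_0\cdot y(\ell)$ such that

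$$t(M\ell)=\beta t(\ell),\qquad y(M\ell)=\beta^{-1/2}Ry(\ell).$$

The matrix $R$ is a rotation with respect to a positive form $Q_*$. Its angle is an irrational multiple of $\pi$. Otherwise some power of $\beta$ would have two equal conjugates and so would be a rational unit greater than one.

Both $t$ and $y$ are injective on $\mathbb Z^3$. For $t$, note that $t(\ell)=0$ implies $M^j\ell\to0$. The product $|t|Q_*(y)$ is invariant under $M$. A power of $M$ brings $|y|$ to order one, and only finitely many lattice points with $|y|$ of order one have $|t|\le1$. Hence $|t|Q_*(y)\ge c$ for $\ell\neq 0$, and so $\|n\sigma\|\ge cn^{-1/2}$.

For $t(\ell)>0$, let $n_j(\ell)$ be the first coordinate of $M^j\ell$. These return sequences take the place of the Fibonacci numbers. For $\sigma=(\beta^{-1},\beta^{-2})$ with $\beta^3=\beta^2+\beta+1$, they include $1,2,4,7,13,\dots$. The scaling ratios are $\zeta_j(\ell)=\eta_{n_j(\ell)}$, defined for large $j$. Put

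$$\mathcal D_\xi(\ell,w;Q)=\sum_{0<t(\ell')\le t(\ell)}\chi\Big(\frac{Q(w+y(\ell'))}{\xi^2}\Big)-t(\ell)\,\xi^2\!\int_{\mathbb R^2}\chi(Q),$$

$$F(\ell,w;Q)=-2\int_0^\infty\mathcal D_\xi(\ell,w;Q)\,\frac{d\xi}{\xi}. \tag{16}$$

The function $F$ depends on neither $v$ nor $\lambda$, and it is unchanged when $Q$ is rescaled.

**(III)** *For every $\ell$ with $t(\ell)>0$,*

$$\ln\zeta_j(\ell)=-F(\ell,0;Q\circ R^j)+o(1)\qquad(j\to\infty). \tag{17}$$

*If $Q\propto Q_*$, all the scaling ratios converge. Otherwise the limit points of the families $\zeta_j(\cdot)$, under pointwise convergence, form a circle on which $j\mapsto j+1$ acts as an irrational rotation. There is then neither a fixed point nor a limit cycle.*

Rescale $Q$ so that $Q\ge|y|^2$, and let $f_s$ be the periodization of $\chi(Q/s^2)$. We may take

$$G_Q=-2\int_0^{1/4}(f_s-\langle f_s\rangle)\,\frac{ds}s .$$

We first show that $D_s(n,x)=\sum_{k=1}^nf_s(x+k\sigma)-n\langle f_s\rangle$ satisfies

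$$|D_s(n,x)|\le C\|n\sigma\|/s. \tag{18}$$

It suffices to bound the gradient of the solution $h$ in (c) by $C/s$. Equivalently, we must bound the solution for $f=s\,\partial_if_s$ by $C$. Let $\bar f$ be the average of $f(\cdot+k\sigma)$ over $0\le k<N=\lceil s^{-2}\rceil$. Then

$$f-\bar f=h_1(\cdot+\sigma)-h_1,\qquad h_1=-\sum_{k=0}^{N-1}\Big(1-\frac{k+1}N\Big)f(\cdot+k\sigma).$$

The function $h_1$ is bounded, because $\|n\sigma\|\ge cn^{-1/2}$ allows only $O(1)$ visits to the support in $N$ steps. The solution for $\bar f$ has Fourier coefficients at most $C|\hat f(m)|/(N\|m\cdot\sigma\|^2)$. As $f$ is smooth, the second small divisor sum in the proof of (c) bounds their total by $Cs^2s^{-4}/N\le C$. This proves (18).

Now substitute $s=\beta^{-j/2}\xi$, $x=\beta^{-j/2}R^jw$ and $n=n_j(\ell)$, and relabel the lattice points in $D_s$ by $M^j$. The condition $0<k\le n$ becomes $0<n_j(\ell')\le n_j(\ell)$. We have

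$$\beta^{-j}n_j(\ell')=t(\ell')+O(\beta^{-3j/2}|y(\ell')|).$$

For fixed $\xi$ and $w$, only finitely many $\ell'$ matter. Since $t$ is injective, for large $j$ the condition on them is exactly $0<t(\ell')\le t(\ell)$. Hence

$$D_s(n,x)-\mathcal D_\xi(\ell,w;Q\circ R^j)\to0 .$$

By (18), $|D_s|\le C/\xi$. Passing to subsequences gives $|\mathcal D_\xi|\le C/\xi$ for all $w$ and all rotations of $Q$. For $w=0$ and small $\xi$ the lattice sums vanish, so both quantities are $O(\xi^2)$. Dominated convergence and (4) now give (17).

The same bounds show that $F$ is continuous in $w$ and in the rotation of $Q$, except at the isolated points $w=-y(\ell')$ with $0<t(\ell')\le t(\ell)$. Near $w=-y(\ell)$, it equals $\ln Q(w+y(\ell))$ plus a continuous function. Moreover, for $t(\ell')>0$,

$$F(\ell'+\ell,0;Q)-F(\ell',0;Q)=F(\ell,y(\ell');Q),$$

and these points $y(\ell')$ are dense in the plane. So the function $F(\cdot,0;Q)$ determines $\ln Q$ up to a function continuous at $0$. It therefore determines $Q$ up to scale.

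If $Q\not\propto Q_*$, the rotations of $Q$ by angles in $\mathbb R/\pi\mathbb Z$ are pairwise nonproportional. They give an embedded circle of functions $e^{-F}$, in which the orbit under $R$ is dense. This proves (III).

By (15), the two-frequency Harper equation has $Q\not\propto Q_*$ for all large $\lambda$, whatever the modulus of $Q_*$. It therefore realizes the invariant circle at every such cubic frequency. A rotation caused by complex conjugates is familiar from approximate renormalization of three-frequency invariant tori [12]. Here it is an exact property of an eigenfunction.

To conclude, the fluctuations of a localized ground state are classified by the Hessian of its effective potential, taken up to scale. With one frequency no parameter remains, which explains the universal ratio of [1] and extends it to nonanalytic potentials. With $d$ frequencies the invariant lies in a space of dimension $d(d+1)/2-1$. Already for $d=2$ it varies with the coupling and rotates under renormalization.

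The argument relies on positivity and says nothing about energies inside the spectrum. It also leaves open whether, in case (B), a positive Lyapunov exponent alone forces the ground state to be localized. For $\tau\ge d+1$ the bound on $J_s$ is no longer integrable, and higher Taylor coefficients of the effective potential may enter the classification.

---

[1] J. A. Ketoja and I. I. Satija, Phys. Rev. Lett. **75**, 2762 (1995).

[2] B. D. Mestel, A. H. Osbaldestin and B. Winn, J. Math. Phys. **41**, 8304 (2000); B. D. Mestel and A. H. Osbaldestin, J. Math. Phys. **45**, 5042 (2004); J. Phys. A **37**, 9071 (2004).

[3] S. Jitomirskaya and W. Liu, Ann. of Math. **187**, 721 (2018).

[4] H. Koch, *Universal supercritical behavior for some skew-product maps*, arXiv:2203.02036. For the limiting trigonometric products, see also arXiv:2004.03102.

[5] K. Bjerklöv, Commun. Math. Phys. **272**, 397 (2007); T. Ohlson Timoudas, arXiv:1809.05418.

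[6] M. Goldstein, W. Schlag and M. Voda, Invent. Math. **217**, 603 (2019).

[7] H. Rüssmann, in Lecture Notes in Physics **38** (Springer, 1975), p. 598.

[8] Ya. G. Sinai, J. Stat. Phys. **46**, 861 (1987); J. Fröhlich, T. Spencer and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).

[9] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[11] P. Verschueren and B. Mestel, J. Math. Anal. Appl. **433**, 200 (2016).

[12] R. S. MacKay, J. D. Meiss and J. Stark, Phys. Lett. A **190**, 417 (1994).
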